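\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\cC{\mathcal{C}}
\def\cH{\mathcal{H}}
\def\cP{\mathcal{P}}
\def\bR{\mathbb{R}}
\def\He{\mathrm{He}}

\begin{document}

\title{The moment problem for Gaussian polynomials \\
and finite Wiener chaos expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
\noindent We characterize the polynomials in finitely or infinitely many
Gaussian variables whose law is determined by its moments, thereby
completing the classification begun by Berg (1988) and Slud (1993).
First, we show that the law is indeterminate whenever the degree is $3$
or at least $5$. Secondly, in degree $4$, where Carleman's condition
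always fails, we give a necessary and sufficient condition in terms of
the two highest kernels of the Wiener chaos expansion. For a quartic $p$
in finitely many variables, it says that $p$ or $-p$ is bounded below by
a quadratic polynomial. Finally, we prove that the Hermite distribution
of order $n$ is determined by its moments exactly when $n\in\{1,2,4\}$,
whatever its Hurst index.
\end{abstract}

\section{Introduction}

This article deals with random variables which have a finite Wiener
chaos expansion:
\begin{equation}
\label{def-Y}
Y=\sum_{k=0}^{n}I_k(f_k), \qquad f_n\not=0, \quad n\geq 1.
\end{equation}
Here $I_k$ is the multiple integral with respect to an isonormal Gaussian
process on a real separable Hilbert space $\cH$, and the kernels
$f_k\in\cH^{\otimes k}$ are symmetric. We call $Y$ a {\em Wiener
polynomial of degree $n$}. When $\cH=\bR^d$, these are the variables
$p(\xi)$, where $\xi$ is a standard Gaussian vector and $p$ is a real
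polynomial of degree $n$. All the moments of $Y$ can be computed from the
kernels, and we ask when they determine its law. If they do, $Y$ is said
to be {\em determinate}.

\smallskip

For $n\leq2$, the variable $Y$ has an exponential moment and is therefore
determinate. Berg \cite{berg} proved that the $n$-th power of a standard
normal variable is determinate only for $n=1,2,4$. The question for
general polynomials in finitely many variables was taken up by Slud
\cite{slud}. He proved determinacy when $n=4$ and the support of the law
is not the whole line. He proved indeterminacy when $n\geq3$ is odd, when
$n\geq6$ is even and $p$ attains a minimum, and for some other
polynomials of even degree. These results leave the classification
incomplete in even degree, in particular for quartics which are unbounded
in both directions. To our knowledge it has not been completed since,
even for finitely many variables. We refer to \cite[Ch. 6]{janson} for
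the distributions of Wiener polynomials, and to \cite{lin} for a survey
of determinacy criteria.

\smallskip

We give a complete answer, for every $\cH$; see Theorem \ref{thm:main}.
If $n=3$ or $n\geq5$, then $Y$ is indeterminate. If $n=4$, then $Y$ is
determinate if and only if
\begin{equation}
\label{tail-cond}
\int_1^{\infty}\frac{\log P(Y>t)+\log P(Y<-t)}{t^2}\,dt=-\infty.
\end{equation}
We also translate \eqref{tail-cond} into a condition which involves only
$f_3$ and $f_4$. For finitely many variables this condition is algebraic:
a quartic $p(\xi)$ is determinate if and only if $p$ or $-p$ is bounded
below by $-C(1+|x|^2)$ for some $C$ (Theorem \ref{thm:finite}). For
instance,
$$\xi_1^4-\xi_2^2, \qquad \xi_1^4+\xi_1^2\xi_2 \qquad \mbox{and} \qquad
(\xi_1^2-1)(\xi_2^2-1)$$
are determinate, whereas $\xi_1^4+\xi_1\xi_2^2$ is not. All four laws
have support $\bR$, and none satisfies Carleman's condition.

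\smallskip

In infinite dimension, the main examples are the Hermite distributions,
which are the limit laws in the non-central limit theorems of
\cite{DM,taqqu}. Carleman's condition fails for them from order $3$ on.
We show that those of order $4$ are nevertheless determinate, for all
values of the Hurst index, and that those of the other orders $n\geq3$
are not (Theorem \ref{thm:hermite}).

\smallskip

The proof of indeterminacy follows the approach of \cite{berg,slud}: one
bounds the density from below and applies Krein's criterion or an example
of Stieltjes. What we add there is a pointwise lower bound on the density
which holds for every Wiener polynomial.

\smallskip

Degree four is more delicate. One tail of $Y$ is then of order
$e^{-c\sqrt t}$, the borderline rate for the moment problem on a
half-line, and the outcome is decided by the {\em lighter} tail. Sharp
estimates of $P(|Y|>t)$, such as those of \cite{latala}, do not see this
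tail. We bound it from above by Gaussian isoperimetry, a method which
goes back to Borell (see \cite{ledoux}). We bound it from below by
shifting one half of the noise in a direction chosen from the other half,
a two-step form of the adapted shifts of \cite{BD}. The two bounds are
then combined with a determinacy criterion for laws with unequal tails.

\smallskip

Only real-valued variables are treated. We do not classify the random
vectors with polynomial components which are determined by their mixed
moments.

\smallskip

Section \ref{sec:prelim} collects the facts that we need on Wiener chaos
and on the moment problem. Section \ref{sec:indet} contains the density
bound and the indeterminacy results. The tails in degree four are
estimated in Section \ref{sec:tails}, and the classification is completed
in Section \ref{sec:det}. Section \ref{sec:appl} gives the applications.
The determinacy criterion, which has nothing to do with Gaussian
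variables, is proved in Appendix \ref{appendix}.

\smallskip

The letters $c$ and $C$ stand for positive constants, which may depend on
$Y$ and may change from line to line.

\section{Preliminaries on Wiener chaos and moments}
\label{sec:prelim}

Let $\{W(h);h\in\cH\}$ be an isonormal Gaussian process, let $(e_i)$ be an
orthonormal basis of $\cH$, and put $\xi_i=W(e_i)$. The facts on Wiener
chaos recalled below can be found in \cite{janson,nualart}. For
$f\in\cH^{\otimes k}$ and $h\in\cH$, we write
$$f[h]=\langle f,h^{\otimes k}\rangle.$$
By polarization, a symmetric $f$ vanishes if $f[h]=0$ for all $h$.

Let $\He_k$ be the monic Hermite polynomial of degree $k$. The products
$\prod_i\He_{k_i}(\xi_i)$ with $\sum_ik_i=k$ form an orthogonal basis of
the $k$-th Wiener chaos, and the coefficient of $\He_k(\xi_1)$ in $I_k(f)$
is $f[e_1]$. If $\cH=\bR^d$, then $I_k(f)-f[\xi]$ is a polynomial in
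$\xi$ of degree at most $k-2$.

Let $\cP_n$ be the sum of the chaos spaces of order at most $n$. By
hypercontractivity, every $F\in\cP_n$ satisfies
\begin{equation}
\label{hyper}
\|F\|_q\leq(q-1)^{n/2}\|F\|_2, \qquad q\geq2,
\end{equation}
and consequently
\begin{equation}
\label{exp-mom}
E\exp\big(c|F|^{2/n}\big)<\infty \qquad \mbox{for some } c>0.
\end{equation}

\begin{definition}
{\rm A probability measure $\mu$ on $\bR$ with moments of all orders is
{\bf determinate} if no other probability measure on $\bR$ has the same
moments. Otherwise it is {\bf indeterminate}.}
\end{definition}

By a theorem of M. Riesz, $\mu$ is determinate if and only if the
polynomials are dense in $L^2((1+y^2)\mu(dy))$. By H\"older's inequality,
$\mu$ is therefore determinate if the polynomials are dense in $L^q(\mu)$
for some $q>2$; see \cite{BC}. In the opposite direction we use the
following classical lemma, whose two parts are due to Krein and Stieltjes
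(see \cite{akhiezer,lin}).

\begin{lemma}
\label{lem:krein}
Let $\mu$ have moments of all orders and a density $\rho$. Assume one of
the following:

{\rm (i)} $\int_{\bR}(1+y^2)^{-1}\log\rho(y)\,dy>-\infty$;

{\rm (ii)} $\rho(y)\geq c\exp(-Cy^{\beta})$ for all $y\geq y_0$, where
$y_0\geq0$ and $0<\beta<\frac12$.

\noindent Then $\mu$ is indeterminate, and the polynomials are not dense
in $L^1(\mu)$.
\end{lemma}

\begin{proof}
It suffices to find a real function $g$, not a.e. zero, with
$|g|\leq C\rho$ and $\int y^kg(y)dy=0$ for all $k\geq0$. Indeed,
$\rho+\varepsilon g$ is then another density with the same moments when
$\varepsilon$ is small, and $g/\rho\in L^{\infty}(\mu)$ annihilates the
polynomials.

In case (i), let $F$ be an outer function on the upper half-plane with
boundary modulus $\min(\rho(y),e^{-\sqrt{|y|}})$. For each $k$, the
function $(z+i)^{k+2}F(z)$ is outer with bounded boundary values, hence
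bounded. Thus $\int(y+i)^kF(y)dy=0$, and we take for $g$ the real or the
imaginary part of $F$.

In case (ii), let $\zeta=C(1+i\tan\pi\beta)$. The numbers
$$\int_0^{\infty}x^ke^{-\zeta x^{\beta}}dx
=\beta^{-1}\,\Gamma\Big(\frac{k+1}{\beta}\Big)\,\zeta^{-(k+1)/\beta}$$
are real, since $\arg\zeta=\pi\beta$. We take
$g(y)=1_{\{y>y_0\}}\,{\rm Im}\,e^{-\zeta(y-y_0)^{\beta}}$.
\end{proof}

Finally, the two tails of $Y$ are described by the nondecreasing
functions
$$T_{\pm}(t)=-\log P(\pm Y>t)\in[0,\infty].$$
Condition \eqref{tail-cond} says that
$\int_1^{\infty}T_{\pm}(t)t^{-2}dt=\infty$ for at least one sign.

\section{Indeterminacy}
\label{sec:indet}

In this section, we obtain all the indeterminate cases. They follow from
a lower bound on the density, proved by conditioning on all Gaussian
coordinates but one.

\begin{proposition}
\label{prop:density}
Let $Y$ be given by \eqref{def-Y}. Then $Y$ has a density $\rho$ with the
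following properties.

{\rm (a)} If $n$ is odd, then $\rho(y)\geq c\exp(-C|y|^{2/n})$ for all
$y\in\bR$.

{\rm (b)} If $n$ is even and $f_n[h]>0$ for some $h$, then
$$\rho(y)\geq c\,P(Y\leq y)^{C}\exp(-C|y|^{2/n}) \qquad
\mbox{for all } y\in\bR.$$
\end{proposition}

\begin{proof}
Choose the basis so that $a=f_n[e_1]\not=0$, with $a>0$ in case (b).
Expanding $Y$ in products of Hermite polynomials and collecting the
powers of $\xi_1$, we get
$$Y=Q(\xi_1), \qquad Q(x)=ax^n+\sum_{j=1}^nA_jx^{n-j},$$
where $A_j\in\cP_j$ is a function of $(\xi_i)_{i\geq2}$. Let
$B=1+\sum_{j}|A_j|^{1/j}$. By \eqref{exp-mom}, $Ee^{cB^2}<\infty$ for some
$c>0$.

Let $\varphi$ be the standard normal density. Since $Q$ is non-constant
and independent of $\xi_1$, the variable $Y$ has the density
$$\rho(y)=E\sum_{x\in\bR:\,Q(x)=y}\frac{\varphi(x)}{|Q'(x)|}.$$
Every solution of $Q(x)=y$ satisfies $|x|\leq C(B+|y|^{1/n})$, since
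otherwise the term $ax^n$ would exceed the sum of all the others in
absolute value. It follows that $|Q'(x)|\leq C(B+|y|^{1/n})^{n-1}$ at such
a point. Denoting by $S_y$ the event $\{y\in Q(\bR)\}$, we obtain
$$\rho(y)\geq e^{-C|y|^{2/n}}\,E\big[1_{S_y}e^{-CB^2}\big].$$
By H\"older's inequality, for $0<\theta<1$,
$$P(S_y)\leq\Big(E\big[1_{S_y}e^{-CB^2}\big]\Big)^{\theta}
\Big(Ee^{C\theta B^2/(1-\theta)}\Big)^{1-\theta}.$$
The last factor is finite if $\theta$ is small. Hence
$$\rho(y)\geq c\,P(S_y)^{1/\theta}e^{-C|y|^{2/n}}.$$
If $n$ is odd, then $P(S_y)=1$. If $n$ is even and $a>0$, then
$\{Y\leq y\}\subset S_y$ by the intermediate value theorem.
\end{proof}

\begin{theorem}
\label{thm:indet}
Assume that $n=3$, or that $n\geq5$, or that $n=4$ and \eqref{tail-cond}
fails. Then the law $\mu$ of $Y$ is indeterminate, and the polynomials
are not dense in $L^1(\mu)$.
\end{theorem}

\begin{proof}
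If $n\geq3$ is odd, then $2/n<1$, and Proposition \ref{prop:density}(a)
gives condition (i) of Lemma \ref{lem:krein}.

Let $n$ be even. Replacing $Y$ by $-Y$ if necessary, we can apply
Proposition \ref{prop:density}(b). If $n\geq6$, we obtain condition (ii)
of Lemma \ref{lem:krein}, with $\beta=2/n$ and any $y_0\geq0$ such that
$P(Y\leq y_0)>0$. If $n=4$, we obtain
$$\log\rho(y)\geq-C-C\sqrt{|y|}-C\,T_-\big(\max(1,-y)\big).$$
Since \eqref{tail-cond} fails, $\int_1^{\infty}T_-(t)t^{-2}dt<\infty$, and
condition (i) holds.
\end{proof}

\begin{remark}
{\rm Proposition \ref{prop:density} gives
$P(|Y|>t)\geq c\exp(-Ct^{2/n})$, and hence $\|Y\|_{2k}\geq ck^{n/2}$.
Therefore Carleman's condition $\sum_k\|Y\|_{2k}^{-1}=\infty$ fails for
every Wiener polynomial of degree $n\geq3$.}
\end{remark}

\section{Tail estimates in degree four}
\label{sec:tails}

In this section, $Y$ has degree four, and we estimate each of its tails
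separately in terms of the kernels.

Let $\langle f_4,e_i\rangle\in\cH^{\otimes3}$ denote the contraction of
$f_4$ with $e_i$ in one variable, and let
$$G=f_3+4\sum_i\xi_i\,\langle f_4,e_i\rangle.$$
The series converges in $L^2(\Omega;\cH^{\otimes3})$, and
$E\|G\|^2=\|f_3\|^2+16\|f_4\|^2$. In terms of the Malliavin derivative,
$G=\frac16D^3Y$. For fixed $h$, we have
$G[h]=f_3[h]+4W(\langle f_4,h^{\otimes3}\rangle)$ a.s. We define
\begin{equation}
\label{def-psi}
\psi_{\pm}(R)=E\sup_{\|h\|\leq R}\Big(\big|G[h]\big|\pm f_4[h]\Big),
\qquad R\geq0.
\end{equation}
These functions are nonnegative, nondecreasing and at most
$C(R^3+R^4)$. Replacing $h$ by $\lambda h$ and using
$\lambda^3\geq\lambda^4$, we see that
\begin{equation}
\label{scaling}
\psi_{\pm}(\lambda R)\geq\lambda^4\psi_{\pm}(R), \qquad 0\leq\lambda\leq1.
\end{equation}
In particular they are continuous. Changing $Y$ into $-Y$ exchanges
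$\psi_+$ with $\psi_-$ and $T_+$ with $T_-$, so it is enough to study the
left tail.

\begin{proposition}
\label{prop:tails}
Let $\kappa=\|Y\|_2$ and $R\geq1$.

{\rm (a)} We have $P\big(Y<-14\kappa R^2-2\psi_-(R)\big)\leq e^{-R^2/2}$.

{\rm (b)} If $\psi_-(R)>144\kappa R^2$, then
$P\big(Y\leq-\psi_-(R)/16\big)\geq e^{-4R^2}$.
\end{proposition}

\begin{proof}
{\em Case 1: $\cH=\bR^d$.} Here we use only that $Y\in\cP_4$ and
$\|Y\|_2\leq\kappa$. Write $Y=p(\xi)$ and
$G_x=f_3+4\langle f_4,x\rangle$, so that $G=G_{\xi}$. The terms of degree
three and four in $h$ of $p(x+h)$ are $G_x[h]$ and $f_4[h]$. Hence, for
$\|h\|\leq R$,
\begin{equation}
\label{taylor}
\big|p(x+h)-G_x[h]-f_4[h]\big|\leq R^2M(x),
\end{equation}
where $M=|p|+\|\nabla p\|+\|\nabla^2p\|$, with Hilbert--Schmidt norms. The
chaos expansion gives $E\|\nabla p(\xi)\|^2\leq4\kappa^2$ and
$E\|\nabla^2p(\xi)\|^2\leq12\kappa^2$. Thus $EM(\xi)\leq7\kappa$.

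\smallskip

We prove (a). Let $t=14\kappa R^2+2\psi_-(R)$ and
$$A=\Big\{x\in\bR^d;\ R^2M(x)+\sup_{\|h\|\leq R}
\big(|G_x[h]|-f_4[h]\big)\leq t\Big\}.$$
By Markov's inequality, $P(\xi\in A)\geq\frac12$. By \eqref{taylor},
$p\geq-t$ at all points within distance $R$ of $A$. The Gaussian
isoperimetric inequality (see \cite{ledoux}) gives
$P({\rm dist}(\xi,A)>R)\leq e^{-R^2/2}$, and (a) follows.

\smallskip

We prove (b). Let $s=1/\sqrt2$ and write $\xi=sX+sX'$, where $X$ and $X'$
are independent standard Gaussian vectors. For $b\in\bR$, let
$$\Phi(b)=E\sup_{\|h\|\leq R}
\Big(\big|bf_3[h]+4s\langle f_4,X\rangle[h]\big|-f_4[h]\Big).$$
The function $\Phi$ is convex, and it is even because $X$ and $-X$ have
the same law. Therefore
$$\Phi(1)\geq\Phi(s)\geq s^4\psi_-(R)=\tfrac14\psi_-(R),$$
where the second inequality is obtained by restricting the supremum to
the vectors $sh$ with $\|h\|\leq R$.

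Choose a measurable function $\eta=\eta(X)$ which minimizes
$G_{sX}[h]+f_4[h]$ over $\|h\|\leq R$. Since $G_{sX}[h]$ is odd in $h$, the
expectation of the minimum is $-\Phi(1)$. Moreover
$E[G_{\xi}\,|\,X]=G_{sX}$. By \eqref{taylor} and the hypothesis on
$\psi_-(R)$,
$$E\,p(\xi+\eta)\leq7\kappa R^2-\tfrac14\psi_-(R)\leq-\tfrac18\psi_-(R).$$

Conditionally on $X$, adding $\eta$ to $\xi$ amounts to adding the fixed
vector $\sqrt2\,\eta$ to $X'$. By the Cameron--Martin formula,
$$E\,p(\xi+\eta)=E[LY], \qquad
L=\exp\big(\sqrt2\,\langle\eta,X'\rangle-\|\eta\|^2\big),$$
where $EL=1$ and $EL^2\leq e^{2R^2}$. Let $r=\psi_-(R)/16$, so that
$E[LY]\leq-2r$. Since $-Y\leq r+|Y|1_{\{Y\leq-r\}}$, H\"older's inequality
yields
$$r\leq E\big[L|Y|1_{\{Y\leq-r\}}\big]
\leq e^{R^2}\,\|Y\|_4\,P(Y\leq-r)^{1/4}.$$
By \eqref{hyper}, $\|Y\|_4\leq9\kappa<r$. This proves (b).

\medskip

{\em Case 2: $\cH$ has infinite dimension.} Let
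$Y^d=E[Y\,|\,\xi_1,\ldots,\xi_d]$. Then $\|Y^d\|_2\leq\kappa$ and
$Y^d\to Y$ in $L^2(\Omega)$, so the kernels of $Y^d$ converge to those of
$Y$. The corresponding tensors $G^d$ converge to $G$ in
$L^2(\Omega;\cH^{\otimes3})$, and hence $\psi_-^d(R)\to\psi_-(R)$. We apply
Case 1 to $Y^d$ and let $d\to\infty$. Both inequalities pass to the limit
by the portmanteau theorem, because the event in (a) is given by a strict
inequality and the event in (b) by a non-strict one.
\end{proof}

\begin{theorem}
\label{thm:tails}
The following conditions are equivalent:
$$\int_1^{\infty}\frac{T_-(t)}{t^2}\,dt=\infty, \qquad\qquad
\int_1^{\infty}\frac{R\,dR}{R^2+\psi_-(R)}=\infty.$$
If they hold, there are $t_0>0$ and
$\Theta:[t_0,\infty)\to(0,\infty)$ such that $T_-\geq\Theta$ on
$[t_0,\infty)$ and
\begin{equation}
\label{theta}
\frac{\Theta(t)}{\sqrt t} \ \mbox{is nondecreasing}, \qquad
\int_{t_0}^{\infty}\frac{\Theta(t)}{t^2}\,dt=\infty.
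\end{equation}
The same statements hold for $T_+$ and $\psi_+$.
\end{theorem}

\begin{proof}
The function $\Psi(R)=R^2+\psi_-(R)$ is an increasing bijection of
$[0,\infty)$. Let $V(t)=(\Psi^{-1}(t))^2$. By \eqref{scaling},
$\Psi(R)/R^4$ is nonincreasing, so $V(t)/\sqrt t$ is nondecreasing. By
Fubini's theorem,
\begin{equation}
\label{fubini}
\int_{\Psi(1)}^{\infty}\frac{V(t)-1}{t^2}\,dt
=\int_1^{\infty}\frac{2R\,dR}{\Psi(R)}.
\end{equation}

Assume that the integrals in \eqref{fubini} diverge. Let $K=14\kappa+2$
and $t_0=K\Psi(1)$. By Proposition \ref{prop:tails}(a), the function
$\Theta(t)=\frac12V(t/K)$ satisfies $T_-\geq\Theta$ on $[t_0,\infty)$. It
also satisfies \eqref{theta}, and in particular
$\int_1^{\infty}T_-(t)t^{-2}dt=\infty$.

Assume now that they converge. Since $\Psi$ is increasing,
$$\frac{3R^2}{4\Psi(R)}\leq\int_{R/2}^R\frac{2x\,dx}{\Psi(x)}
\longrightarrow0 \qquad \mbox{as } R\to\infty.$$
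Thus $\psi_-(R)/R^2\to\infty$. For all large $R$, Proposition
\ref{prop:tails}(b) applies and $\psi_-(R)>\Psi(R)/2$. It follows that
$T_-(t)\leq4V(32t)$ for all large $t$. Since $T_-$ is nondecreasing, we
conclude that $\int_1^{\infty}T_-(t)t^{-2}dt<\infty$.
\end{proof}

\section{Determinacy}
\label{sec:det}

In this section, we complete the classification. By a theorem of Hardy
(see \cite{lin}), the moments of a law on $[0,\infty)$ determine it on
that half-line if $e^{c\sqrt y}$ is integrable for some $c>0$. The next
result allows mass on the negative half-line. It is proved in Appendix
\ref{appendix}.

\begin{theorem}
\label{thm:criterion}
Let $\mu$ be a probability measure on $\bR$ such that
$\int e^{c\sqrt{|y|}}\mu(dy)<\infty$ for some $c>0$. Assume that
$$\mu\big((-\infty,-t)\big)\leq e^{-\Theta(t)}, \qquad t\geq t_0,$$
where $t_0>0$ and $\Theta:[t_0,\infty)\to(0,\infty)$ satisfies
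\eqref{theta}. Then the polynomials are dense in $L^q(\mu)$ for all
$1\leq q<\infty$, and $\mu$ is determinate.
\end{theorem}

We now come to the main result of the article.

\begin{theorem}
\label{thm:main}
Let $Y$ be a Wiener polynomial of degree $n\geq1$, with law $\mu$.

{\rm (a)} If $n\leq2$, then $Y$ is determinate.

{\rm (b)} If $n=3$ or $n\geq5$, then $Y$ is indeterminate.

{\rm (c)} If $n=4$, the following statements are equivalent:
\begin{itemize}
\item[{\rm (i)}] $Y$ is determinate;
\item[{\rm (ii)}] the tail condition \eqref{tail-cond} holds;
\item[{\rm (iii)}] one of the two functions $\psi_{\pm}$ in
\eqref{def-psi} satisfies
$$\int_1^{\infty}\frac{R\,dR}{R^2+\psi_{\pm}(R)}=\infty.$$
\end{itemize}
The polynomials are dense in $L^q(\mu)$ for every $q\in[1,\infty)$ if $Y$
is determinate, and for no such $q$ otherwise.
\end{theorem}

\begin{proof}
If $n\leq2$, then $Ee^{c|Y|}<\infty$ by \eqref{exp-mom}, and Theorem
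\ref{thm:criterion} applies with $\Theta(t)=ct/2$. Part (b) is contained
in Theorem \ref{thm:indet}.

Let $n=4$. Statements (ii) and (iii) are equivalent by Theorem
\ref{thm:tails}, and (i) implies (ii) by Theorem \ref{thm:indet}. Assume
(iii). Replacing $Y$ by $-Y$ if necessary, we may suppose that it holds
for $\psi_-$. Theorem \ref{thm:tails} provides a function $\Theta$ as in
Theorem \ref{thm:criterion}, and $Ee^{c\sqrt{|Y|}}<\infty$ by
\eqref{exp-mom}. Hence (i) holds.

Each determinate case was obtained from Theorem \ref{thm:criterion} and
each indeterminate case from Theorem \ref{thm:indet}. This gives the last
assertion.
\end{proof}

\begin{remark}
\label{rmk:kernels}
{\rm By (iii), adding an element of $\cP_2$ to a Wiener polynomial of
degree four does not affect its determinacy. If $\pm f_4[h]>0$ for some
$h$, then $\psi_{\pm}(R)\geq cR^4$, and the corresponding integral
converges. So $Y$ can be determinate only if the form $f_4[\cdot]$ does
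not change sign. The proof of Theorem \ref{thm:indet} also shows that,
for $n\leq4$, Krein's condition in Lemma \ref{lem:krein}(i) is necessary
as well as sufficient for indeterminacy.}
\end{remark}

\section{Applications}
\label{sec:appl}

In this section, we make the criterion explicit in three situations. We
begin with the setting of \cite{slud}.

\begin{theorem}
\label{thm:finite}
Let $\xi$ be a standard Gaussian vector in $\bR^d$ and let $p$ be a real
polynomial on $\bR^d$. Then $p(\xi)$ is determinate if and only if either
$\deg p\leq2$, or $\deg p=4$ and there are $\epsilon\in\{-1,1\}$ and
$C>0$ such that
\begin{equation}
\label{quad}
\epsilon\,p(x)\geq-C(1+|x|^2) \qquad \mbox{for all } x\in\bR^d.
\end{equation}
If $p_k$ is the homogeneous part of degree $k$ of the quartic $p$, then
\eqref{quad} holds for some $C$ if and only if, for some $C>0$,
$$p_3(x)^2\leq C|x|^2\,\epsilon\,p_4(x) \qquad \mbox{for all }
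x\in\bR^d.$$
\end{theorem}

\begin{proof}
By Theorem \ref{thm:main}, only degree four has to be considered. If
\eqref{quad} holds, one of the functions $T_{\pm}$ is at least $ct$ for
large $t$. Thus \eqref{tail-cond} holds and $p(\xi)$ is determinate.

Assume that \eqref{quad} fails for both signs and all $C$. The function
$m(R)=\max_{|x|\leq R}(-p(x))$ is semialgebraic by the Tarski--Seidenberg
theorem. A semialgebraic function of one variable either vanishes for
large $R$ or is equivalent at infinity to $aR^{\ell}$, with $a\not=0$ and
$\ell$ rational (see \cite{BCR}). Since $m(R)/R^2$ is not bounded above on
$[1,\infty)$, we have $a>0$ and $\ell>2$.

Consider the ball of radius $R^{-3}$ centred at a point where the maximum
$m(R)$ is attained. On this ball $|\nabla p|\leq CR^3$, so
$p\leq-m(R)+C$. Its Gaussian measure is at least $e^{-R^2}$ for large
$R$. Hence $T_-(t)\leq Ct^{2/\ell}$ for $t\geq1$, and
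$\int_1^{\infty}T_-(t)t^{-2}dt<\infty$. The same argument applies to
$T_+$. So \eqref{tail-cond} fails and $p(\xi)$ is indeterminate.

For the last assertion, take $\epsilon=1$. Inequality \eqref{quad} holds
for some $C$ if and only if $p_4+p_3\geq-K|x|^2$ on $\bR^d$ for some
$K>0$. This means that $s^2p_4(x)+sp_3(x)+K\geq0$ for all $s\in\bR$ and
$|x|=1$, that is, $p_3^2\leq4Kp_4$ on the unit sphere.
\end{proof}

\medskip

Next, let $\cH=L^2(\bR)$ and $H\in(\frac12,1)$. Up to a scale factor, the
{\em Hermite distribution} of order $n$ and index $H$ is the law of
$I_n(f)$, where
$$f(y_1,\ldots,y_n)=\int_0^1\prod_{i=1}^n(x-y_i)_+^{\sigma-1}\,dx,
\qquad \sigma=\frac12-\frac{1-H}{n}.$$
The kernel $f$ is a nonzero element of $L^2(\bR^n)$; see \cite{taqqu}.

\begin{theorem}
\label{thm:hermite}
For every $H\in(\frac12,1)$, the Hermite distribution of order $n$ and
index $H$ is determinate if and only if $n\in\{1,2,4\}$.
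\end{theorem}

\begin{proof}
By Theorem \ref{thm:main}, it suffices to show that $\psi_-(R)\leq CR^2$
when $n=4$. The cubic term is absorbed into the quartic one, much as in
the variational treatment of the $\Phi^4$ model in \cite{BG}.

We have $\frac38<\sigma<\frac12$. Let $k(x)=x_+^{\sigma-1}$, and let $Jh$
be the restriction of $k*h$ to $[0,1]$. In this proof, $|\cdot|_q$ is the
norm of $L^q([0,1])$. By the Hardy--Littlewood--Sobolev inequality,
convolution with $k$ is bounded from $L^2(\bR)$ to $L^q(\bR)$, where
$1/q=\frac12-\sigma<\frac18$. Thus $J:\cH\to L^8([0,1])$ and
$J^*:L^{8/7}([0,1])\to\cH$ are bounded. For $u=Jh$, Fubini's theorem gives
$$f[h]=|u|_4^4, \qquad G[h]=4W(J^*u^3) \quad \mbox{a.s.}$$

Let $\Pi_j$ be the averaging operator on the dyadic intervals of length
$2^{-j}$, and let $u_j=\Pi_ju$. Since
$\|k(\cdot+\delta)-k\|_{L^1(\bR)}=2|\delta|^{\sigma}/\sigma$, Young's
inequality gives
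\begin{equation}
\label{besov}
|u-u_j|_2^2\leq2^j\int_0^1\!\!\int_0^1 1_{\{|x-x'|\leq2^{-j}\}}
|u(x)-u(x')|^2dxdx'\leq C2^{-3j/4}\|h\|^2.
\end{equation}

Let $\phi_j$ be the random function equal to $2^jW(J^*1_I)$ on each dyadic
interval $I$ of length $2^{-j}$. Its $2^j$ values are centred Gaussian
variables, with standard deviation at most $C2^j|1_I|_{8/7}=C2^{j/8}$.
Hence $E|\phi_j|_{\infty}^2\leq C(j+1)2^{j/4}$, and
$$K:=\sum_{j\geq0}2^{-3j/8}|\phi_j|_{\infty}\in L^2(\Omega).$$

Since $u^3\in L^2([0,1])$, the variables
$\int_0^1\phi_ju^3=W(J^*\Pi_ju^3)$ converge in $L^2(\Omega)$ to
$W(J^*u^3)$. Also $\Pi_j\phi_{j+1}=\phi_j$, so $\phi_{j+1}-\phi_j$ is
orthogonal to $u_j^3$. Therefore
$$W(J^*u^3)=\int_0^1\phi_0u^3
+\sum_{j\geq0}\int_0^1(\phi_{j+1}-\phi_j)(u^3-u_j^3).$$
We have $|u^3|_1\leq|u|_2|u|_4^2$ and
$|u^3-u_j^3|_1\leq3|u-u_j|_2|u|_4^2$. By \eqref{besov}, it follows that
$|G[h]|\leq CK\|h\|\,|u|_4^2$, and hence
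$$\big|G[h]\big|-f[h]\leq CK^2\|h\|^2 \quad \mbox{a.s.}$$
This holds simultaneously for a countable dense set of $h$, and then for
all $h$ by continuity. Thus $\psi_-(R)\leq CR^2EK^2$.
\end{proof}

\begin{remark}
{\rm The same orders occur for the Wick powers
$Y=\int_{[0,1]^2}:\!\phi(x)^n\!:dx$ of the massive free field in the
plane. For $n=4$, Nelson's estimate $Ee^{-Y}<\infty$ (see
\cite[Ch. V]{simon}) gives \eqref{tail-cond}. So $Y$ is determinate if
and only if $n\in\{1,2,4\}$.}
\end{remark}

By Theorem \ref{thm:finite}, a determinate quartic in finitely many
variables has an exponential moment on one side. Moreover, in finitely
many variables $I_4(f_4)$ is determinate whenever $f_4[\cdot]\geq0$, since
then $p_3=0$. Our last result shows that both statements fail in infinite
dimension.

\begin{proposition}
Let $(\xi_k)_{k\geq0}$ be independent standard normal variables, let
$\beta>\frac12$, and let
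$$Y=(\xi_0^2-1)\sum_{k\geq1}k^{-\beta}(\xi_k^2-1).$$
Then $Y$ is determinate if and only if $\beta\geq1$. For $\beta=1$, we
have $Ee^{aY}=\infty$ for every real $a\not=0$.
\end{proposition}

\begin{proof}
Let $Q(h)=\sum_{k\geq1}k^{-\beta}h_k^2$ and
$\Lambda(x)=\sum_{1\leq k\leq x}k^{-\beta}$. We have $Y=I_4(f_4)$, with
$$f_4[h]=h_0^2Q(h)\geq0, \qquad
G[h]=2\xi_0h_0Q(h)+2h_0^2\sum_{k\geq1}k^{-\beta}\xi_kh_k.$$
Let $R\geq1$ and $\|h\|\leq R$. We subtract one half of $f_4[h]$ from the
absolute value of each of the two terms of $G[h]$, and use
$2|xy|-y^2/2\leq2x^2$. This gives
$$\big|G[h]\big|-f_4[h]\leq2R^2\xi_0^2
+2R^2\sum_{1\leq k\leq R^2}k^{-\beta}\xi_k^2
+2R^3\Big(\sum_{k>R^2}k^{-2\beta}\xi_k^2\Big)^{1/2}.$$
Since $R^{2-2\beta}\leq C\Lambda(R^2)$, we obtain
$\psi_-(R)\leq CR^2\Lambda(R^2)$. For $\beta\geq1$ this is at most
$CR^2\log(2R)$, so $Y$ is determinate by Theorem \ref{thm:main}.

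Let $\beta\leq1$, and let $m$ be a large integer. The event
$$\Big\{\xi_0^2\geq m+1,\ \ \max_{1\leq k\leq m}|\xi_k|\leq\tfrac12,\ \
\sum_{k>m}k^{-\beta}(\xi_k^2-1)\leq1\Big\}$$
has probability at least $e^{-Cm}$, and on it $Y<-m\Lambda(m)/2$. Also
$\psi_+(R)\geq cR^4$, so Proposition \ref{prop:tails}(b), applied to $-Y$,
gives $T_+(t)\leq C\sqrt t$ for $t\geq1$.

If $\beta<1$, it follows that $T_-(t)\leq Ct^{1/(2-\beta)}$ for $t\geq1$.
Then \eqref{tail-cond} fails and $Y$ is indeterminate. If $\beta=1$, then
$T_-(t)\leq Ct/\log t$ for large $t$. Both $T_+$ and $T_-$ are then
$o(t)$, which excludes exponential moments.
\end{proof}

\appendix

\section{Proof of Theorem \ref{thm:criterion}}
\label{appendix}

We show that the Cauchy transform of an annihilating measure has a
divergent logarithmic integral. This is the classical scheme in
Bernstein's weighted approximation problem; see \cite[Ch. VI]{koosis}. In
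place of the monomials we use the entire functions
$z\mapsto\cos(a\sqrt z)$, which are bounded on the positive half-line for
real $a$.

\smallskip

It is enough to prove density in $L^q(\mu)$ for $2<q<\infty$, since
determinacy then follows from the theorem of M. Riesz recalled in Section
\ref{sec:prelim}. Let $g$ be a real function of norm at most $1$ in
$L^{q/(q-1)}(\mu)$ such that all the moments of $\nu=g\mu$ vanish. We have
to show that $\nu=0$. By H\"older's inequality,
$$|\nu|(\bR)\leq1, \qquad \int e^{(c/q)\sqrt{|y|}}|\nu|(dy)<\infty, \qquad
|\nu|\big((-\infty,-t)\big)\leq e^{-\Theta(t)/q} \quad (t\geq t_0).$$

\smallskip

{\em Step 1: exponential moments on the negative side.} For $r\geq t_0$,
let
$$a_r=\frac{\Theta(r)}{2q\sqrt r}, \qquad
b_r=a_r\sqrt r=\frac{\Theta(r)}{2q}.$$
By \eqref{theta}, $a_r$ is nondecreasing and tends to infinity. For
$s\geq\sqrt r$, we have $\Theta(s^2)/q\geq2a_rs$. Writing
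$y^-=\max(-y,0)$, we obtain
\begin{align}
\int e^{a_r\sqrt{y^-}}|\nu|(dy)
&\leq e^{b_r}+\int_{\sqrt r}^{\infty}a_re^{a_rs}\,
|\nu|\big((-\infty,-s^2)\big)\,ds \nonumber\\
&\leq e^{b_r}+\int_{\sqrt r}^{\infty}a_re^{-a_rs}ds\leq2e^{b_r}.
\label{left}
\end{align}
In particular, $e^{a\sqrt{y^-}}$ is $|\nu|$-integrable for every $a>0$.

\smallskip

{\em Step 2: an identity for the Cauchy transform.} For ${\rm Im}\,z>0$,
let
$$\cC(z)=\int\frac{\nu(dy)}{y-z}, \qquad
F_z(a)=\int\frac{\cos(a\sqrt y)-\cos(a\sqrt z)}{y-z}\,\nu(dy).$$
For complex $a$, we have $|\cos(a\sqrt y)|\leq e^{|{\rm Im}\,a|\sqrt y}$
if $y\geq0$, and $|\cos(a\sqrt y)|\leq e^{|{\rm Re}\,a|\sqrt{y^-}}$ if
$y<0$. By Step 1, $F_z$ is holomorphic in the whole strip
$|{\rm Im}\,a|<c/q$, and it can be differentiated under the integral
sign. Its derivatives of odd order vanish at $0$, and
$$F_z^{(2k)}(0)=(-1)^k\int\frac{y^k-z^k}{y-z}\,\nu(dy)=0,$$
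because the integrand is a polynomial in $y$. Hence $F_z=0$, and
\begin{equation}
\label{identity}
\cos(a\sqrt z)\,\cC(z)=\int\frac{\cos(a\sqrt y)}{y-z}\,\nu(dy)
\qquad \mbox{for all } a\in\bR.
\end{equation}

\smallskip

{\em Step 3: conclusion.} Take $z=-4r+i$ and $a=a_r$ in \eqref{identity}.
Since $({\rm Im}\sqrt z)^2=(|z|-{\rm Re}\,z)/2\geq4r$ and
$|\cos w|\geq|\sinh({\rm Im}\,w)|$, we have
$|\cos(a_r\sqrt z)|\geq\sinh(2b_r)$. By \eqref{left}, for all large $r$,
$$|\cC(-4r+i)|\leq\frac{2e^{b_r}}{\sinh(2b_r)}
\leq8\exp\Big(-\frac{\Theta(r)}{2q}\Big).$$
We also have $|\cC|\leq1$ on the half-plane ${\rm Im}\,z\geq1$. By
\eqref{theta},
$$\int_{\bR}\frac{\log|\cC(x+i)|}{1+x^2}\,dx=-\infty.$$
A bounded holomorphic function on a half-plane whose boundary logarithmic
integral diverges is identically zero \cite[Ch. III]{koosis}. So $\cC$
vanishes for ${\rm Im}\,z>1$, and hence for ${\rm Im}\,z>0$. Since
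$\pi^{-1}{\rm Im}\,\cC$ is the Poisson integral of the real measure $\nu$,
we conclude that $\nu=0$. \qed

\end{document}
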